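\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\usepackage{hyperref}

\begin{document}

\title[Lexicographic quadratic Gr\"obner bases]{Squarefree Veronese ideals have lexicographic quadratic Gr\"obner bases only up to degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the toric ideal of the $d$th squarefree Veronese ring has a lexicographic quadratic Gr\"obner basis for every number of variables if and only if $d\le 4$. We also show that the cut ideal of a sufficiently long cycle has no lexicographic quadratic Gr\"obner basis. The proofs count sinks in fiber graphs, after a Ramsey argument that replaces an arbitrary order on the variables by a highly symmetric one. As a consequence, we obtain counterexamples to a conjecture of Hibi that can be checked without a computer.
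\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A toric ring is Koszul whenever its defining ideal has a Gr\"obner basis of quadrics. It is especially convenient to have such a basis for a lexicographic order. In that case the basis survives elimination, so the generators of the ring can be discarded one at a time, and every ring along the way is again Koszul. This paper asks whether lexicographic quadratic Gr\"obner bases exist for two basic families of toric ideals: those of the squarefree Veronese rings, and the cut ideals of cycles.

Write $\cV_{d,n}$ for the set of $d$-element subsets of $[n]=\{1,\dots,n\}$. The corresponding monomials generate the $d$th squarefree Veronese ring, which is also the base ring of the uniform matroid. Sturmfels \cite[Theorem 14.2]{S96} gives a quadratic Gr\"obner basis of its toric ideal $T(\cV_{d,n})$ using the sorting order. For $d=2$, a lexicographic order works for every $n$ \cite{DST,OH}. Sakamoto \cite[Section 2]{Sak} points out that the corresponding statement was unknown even for $d=4$ and $n=7$, a case he takes up in his study of the $7$-cycle. The most obvious order already fails when $d=3$:

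\begin{example}\label{e:obvious}
Order the variables of $T(\cV_{3,6})$ by $Y_{123}>Y_{124}>\dots>Y_{456}$. Then
\[
Y_{135}Y_{156}Y_{234}-Y_{136}Y_{145}Y_{235}
\]
lies in $T(\cV_{3,6})$, and its lexicographic leading term has no quadratic divisor in the initial ideal.
\end{example}

Of course, there are $\binom{n}{d}!$ orders to try.

\begin{question}\label{q:veronese}
For which $d$ and $n$ does $T(\cV_{d,n})$ have a lexicographic quadratic Gr\"obner basis?
\end{question}

The second family has a more eventful history. The cut ideal \cite{SS} of the $n$-cycle is the toric ideal $T(\cE_n)$ of the set $\cE_n$ of even subsets of $[n]$. It is also the ideal of phylogenetic invariants of the $\mathbb{Z}/2$ group-based model on a claw tree. Chifman and Petrovi\'c \cite{CP} stated that this ideal has a lexicographic quadratic Gr\"obner basis for every $n$, and Nagel and Petrovi\'c \cite{NP} applied the statement to cut ideals. Sakamoto \cite{Sak} found that their order fails for $n\ge 6$, and he produced lexicographic orders that do work for $n\le 7$. Recently, Ohsugi \cite{O26} constructed a monomial order for which $T(\cE_n)$ has a quadratic Gr\"obner basis for all $n$. It remains to decide whether the original statement can be rescued by a better order on the variables.

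\begin{question}\label{q:cycle}
Does the cut ideal of every cycle have a lexicographic quadratic Gr\"obner basis?
\end{question}

We answer Question \ref{q:veronese} for all but finitely many pairs $(d,n)$: such a basis exists exactly when $\min(d,n-d)\le 4$ (Theorem \ref{t:veronese}). The answer to Question \ref{q:cycle} is no (Theorem \ref{t:cycle}). Everything holds over an arbitrary field.

\begin{remark}\label{r:scope}
The positive result is explicit. The negative results depend on Ramsey's theorem and a compactness argument, and we do not determine the first $n$ at which they apply.
\end{remark}

\begin{remark}\label{r:hibi}
Hibi conjectured that a toric ideal with a quadratic Gr\"obner basis has one that is lexicographic or reverse lexicographic. Sakamoto \cite{Sak} disproved this with the cut ideal of a graph on six vertices, whose quadratic Gr\"obner basis he verified by computer. Our results show that the conjecture already fails for uniform matroids and for cycles.
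\end{remark}

Section \ref{s:notation} fixes notation, and Section \ref{s:graphs} restates both questions in terms of fiber graphs. In Section \ref{s:four} we construct an order that works for $d\le 4$. Section \ref{s:invariant} reduces the remaining cases to invariant orders on finite sets of rational numbers and describes these orders. Sections \ref{s:five} and \ref{s:cycles} contain the negative results for squarefree Veronese rings and for cycles, respectively. Section \ref{s:conclusion} treats reverse lexicographic orders and lists some questions.

\section{Notation and background for toric ideals}\label{s:notation}

Fix a field $\kk$, and let $\cA$ be a family of finite subsets of a set $X$.

\begin{defn}\label{d:toric}
The \emph{toric ideal} $T(\cA)$ is the kernel of the map
\[
\phi\colon \kk[Y_A : A\in\cA]\to \kk[t,\,x_i : i\in X],\qquad \phi(Y_A)=t\prod_{i\in A}x_i .
\]
A \emph{fiber} is a nonempty set consisting of all monomials with a given image under $\phi$. Every fiber is finite, even when $\cA$ is not.
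\end{defn}

\begin{notation}\label{n:slots}
When $X$ is ordered, we list the elements of a set in increasing order, using the matching lowercase letter: $A=\{a_1<\dots<a_r\}$. We say that $a_i$ occupies \emph{slot} $i$ of $A$. The symbol $<$ compares elements of $X$, while $\prec$ is a total order on $\cA$. We order the monomials lexicographically, with $Y_A$ smaller than $Y_B$ when $A\prec B$.
\end{notation}

\begin{defn}\label{d:standard}
A \emph{splitting} of a pair $\{A,B\}$ is a pair $\{A',B'\}$ of members of $\cA$ with $\phi(Y_{A'}Y_{B'})=\phi(Y_AY_B)$. The pair $\{A,B\}$ is \emph{standard} if $Y_AY_B$ is the smallest monomial in its fiber.
\end{defn}

Two different splittings of a pair have no member in common. Thus, if $A\succeq B$, then $\{A,B\}$ fails to be standard exactly when it has a splitting whose members are both smaller than $A$. The pair $\{A,A\}$ has only one splitting, so it is standard.

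\begin{defn}\label{d:face}
Let $F$ and $U$ be disjoint subsets of $X$, with $F$ finite. The \emph{face} of $\cA$ with \emph{fixed points} $F$ and \emph{free points} $U$ is the family $\{A\subseteq U: A\cup F\in\cA\}$. We order it by comparing the sets $A\cup F$.
\end{defn}

\section{Fiber graphs for a lexicographic order}\label{s:graphs}

\begin{defn}\label{d:graph}
The \emph{fiber graph} of a fiber has the monomials of the fiber as vertices. It has an arrow from $Z$ to $Z'$ when $Z'$ is obtained from $Z$ by replacing a quadratic factor with a smaller monomial from the fiber of that factor. The order $\prec$ is \emph{confluent} if every fiber graph has exactly one sink.
\end{defn}

In other words, a \emph{sink} is a monomial in which every two factors form a standard pair. The smallest monomial of a fiber is always a sink.

We use the unique-sink criterion in the form given by DiPasquale, Francisco, Mermin, Schweig, and Sosa \cite[Proposition 4.5]{DFMSS}, who trace it to Blasiak \cite{B08} and Schweig \cite{S11}. Since our graphs include every quadratic move, the converse also holds.

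\begin{prop}\label{p:sink}
Suppose $\cA$ is finite. Then $T(\cA)$ has a quadratic Gr\"obner basis for the lexicographic order induced by $\prec$ if and only if $\prec$ is confluent.
\end{prop}

\begin{proof}
In each fiber, the smallest monomial is the only one outside the initial ideal. The sinks are the monomials not divisible by a quadric of the initial ideal. These two sets of monomials agree exactly when the initial ideal is generated by quadrics.
\end{proof}

\begin{lem}\label{l:face}
A confluent order on $\cA$ induces a confluent order on each face of $\cA$.
\end{lem}

\begin{proof}
If every factor of a monomial contains $F$ and lies in $F\cup U$, then the same is true throughout its fiber. So each fiber graph of the face is a fiber graph of $\cA$.
\end{proof}

\section{Degree at most four}\label{s:four}

In this section we show that the following order is confluent.

\begin{defn}\label{d:order}
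For $A,B\in\cV_{4,n}$, set $A\prec B$ when $(a_2,a_1,a_3,-a_4)$ is lexicographically smaller than $(b_2,b_1,b_3,-b_4)$.
\end{defn}

We first record what a standard pair looks like. Tuples are compared lexicographically throughout the section.

\begin{lem}\label{l:pairs}
Suppose $\{A,B\}$ is standard and $A\succ B$. Then $a_i\le b_{i+1}$ and $b_i\le a_{i+1}$ for $i=1,2,3$. In addition:
\begin{enumerate}
\item If $a_2>b_2$ and $a_1>b_1$, then $a_1=b_2$.
\item If $(a_2,a_1)>(b_2,b_1)$ and $a_3>b_3$, then $b_3=a_2$.
\item If $(a_2,a_1,a_3)>(b_2,b_1,b_3)$ and $a_4<b_4$, then $a_4=b_3$.
\end{enumerate}
\end{lem}

\begin{proof}
For each assertion, we assume that it fails and exhibit a splitting whose members are both smaller than $A$. Since $b_2\le a_2$, the inequalities $b_1\le a_2$ and $b_2\le a_3$ are automatic.

Suppose $a_2>b_3$. List the multiset union of $A$ and $B$ as $u_1\le\dots\le u_8$. The four entries $a_1,b_1,b_2,b_3$ are less than $a_2$, so $u_4<a_2$. Use the splitting $\{u_1,u_3,u_5,u_7\}$, $\{u_2,u_4,u_6,u_8\}$. From now on we may assume $a_2\le b_3$.

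If $a_1>b_2$, use $\{b_1,a_2,a_3,a_4\}$ and $\{b_2,a_1,b_3,b_4\}$. The first is smaller than $A$ because $b_1<a_1$, and the second because $a_1<a_2$.

If $a_3>b_4$, use $\{a_1,a_2,b_4,a_4\}$ and $\{b_1,b_2,b_3,a_3\}$. Both are smaller than $A$ because $b_3<b_4<a_3$ and $(b_2,b_1)\le(a_2,a_1)$.

If $b_3>a_4$, then $a_3<b_3$, so $A\succ B$ forces $(a_2,a_1)>(b_2,b_1)$. Use $\{a_1,a_2,a_3,b_4\}$ and $\{b_1,b_2,a_4,b_3\}$. This proves the first statement.

If (1) fails, then $a_1<b_2$, and we exchange $a_1$ with $b_1$. If (2) fails, then $b_3>a_2$, and we exchange $\{a_3,a_4\}$ with $\{b_3,b_4\}$. If (3) fails, then $a_4>b_3$, and we exchange $a_4$ with $b_4$. In each case the two new sets have their entries in increasing order, the set obtained from $A$ is smaller than $A$, and the strict inequality in the hypothesis keeps the set obtained from $B$ smaller than $A$.
\end{proof}

Each of (1)--(3) says that a certain matching is monotone, except where a single extreme value gets in the way. The next lemma shows that this is enough to determine the matching.

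\begin{lem}\label{l:matching}
Let $R$ and $V$ be multisets of the same size, drawn from two totally ordered sets, and call their elements \emph{rows} and \emph{values}. Let $m$ be the largest or the smallest value, and suppose some rows are marked, with equal rows marked alike. Say that two matched pairs $(r,v)$ and $(r',v')$ form an \emph{inversion} if $r>r'$ and $v<v'$. Then there is at most one matching of $R$ with $V$, regarded as a multiset of pairs, such that
\begin{itemize}
\item no marked row is matched with $m$, and
\item interchanging the two values in any inversion would match a marked row with $m$.
\end{itemize}
\end{lem}

\begin{proof}
There is no inversion between two unmarked rows. Hence the copies of $m$ go to the largest unmarked rows if $m$ is the largest value, and to the smallest unmarked rows otherwise. There is also no inversion between two values different from $m$, so the remaining values are matched with the remaining rows in increasing order.
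\end{proof}

\begin{thm}\label{t:four}
If $d\le 4$, then $T(\cV_{d,n})$ has a lexicographic quadratic Gr\"obner basis for every $n$.
\end{thm}

\begin{proof}
The family $\cV_{d,n}$ is a face of $\cV_{4,n+4-d}$. By Proposition \ref{p:sink} and Lemma \ref{l:face}, it is enough to show that the order of Definition \ref{d:order} is confluent.

Let $Z$ be a sink of degree $k$. Its fiber determines the multiset union of its factors. Sort this multiset and cut it into four consecutive blocks $\beta_1,\dots,\beta_4$ of size $k$. By the first statement of Lemma \ref{l:pairs}, $\beta_i$ is the multiset of entries in slot $i$ of the factors of $Z$. We recover $Z$ from the blocks by applying Lemma \ref{l:matching} three times.

First take the rows to be the entries $a_2$, and the values to be $\beta_1$ with its order reversed. Let $m=\max\beta_1$, and mark the rows equal to $m$. If an entry of $\beta_1$ equals an entry of $\beta_2$, then both equal $m$. So Lemma \ref{l:pairs}(1) verifies the hypotheses, and the multiset of pairs $(a_2,a_1)$ is determined.

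Next take the rows to be these pairs, and the values to be $\beta_3$ with its order reversed. Let $m=\min\beta_3$, and mark the rows with $a_2=m$. By Lemma \ref{l:pairs}(2), the multiset of triples $(a_2,a_1,a_3)$ is determined.

Finally, take the rows to be these triples, and the values to be $\beta_4$ with its usual order. Let $m=\min\beta_4$, and mark the rows with $a_3=m$. By Lemma \ref{l:pairs}(3), $Z$ is determined.
\end{proof}

\section{Invariant orders}\label{s:invariant}

To prove a negative result we must deal with every order on the variables. Ramsey's theorem lets us restrict attention to very symmetric ones. Write $\cV_{d,\QQ}$ for the family of $d$-element subsets of $\QQ$, and $\cE_\QQ$ for the family of finite subsets of $\QQ$ of even size.

\begin{defn}\label{d:invariant}
An order on a family of finite subsets of an ordered set $X$ is \emph{invariant} if $A\prec B$ implies $g(A)\prec g(B)$ for every strictly increasing map $g\colon A\cup B\to X$.
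\end{defn}

\begin{lem}\label{l:limit}
Let $\cA_n$ denote either $\cV_{d,n}$, with $d$ fixed, or $\cE_n$. If $\cA_n$ has a confluent order for infinitely many $n$, then $\cA_\QQ$ has an invariant confluent order.
\end{lem}

\begin{proof}
Fix $m$, and take a confluent order on $\cA_n$ with $n$ very large. Color each $m$-element set $U\subseteq[n]$ by the order induced on the members of $\cA_n$ contained in $U$, transported to $\cA_m$ by the increasing bijection $U\to[m]$. Ramsey's theorem gives a set $W$ of size $2m$ whose $m$-element subsets all have the same color.

Let $U$ consist of the first $m$ elements of $W$. Any subset of $U$ is an initial segment of some $m$-element subset of $W$, so the order induced on the subsets of $U$ is invariant. It is confluent by Lemma \ref{l:face}.

Thus every $\cA_m$ has an invariant confluent order. There are finitely many for each $m$, and each restricts to one for $m-1$. K\"onig's lemma provides a sequence of such orders compatible with restriction. We compare $A,B\in\cA_\QQ$ by mapping $A\cup B$ increasingly into some $[m]$. Transitivity, and the uniqueness of the sink in a given fiber, each involve only finitely many rational numbers, so the resulting order is invariant and confluent.
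\end{proof}

The description of invariant orders on sets of a single size is the canonical ordering theorem, which goes back to Leeb; see Ne\v{s}et\v{r}il, Pr\"omel, R\"odl, and Voigt \cite{NPRV}. We include a proof of the version we need.

\begin{lem}\label{l:slots}
Let $\prec$ be an invariant order on $\cV_{r,\QQ}$. There are signs $\eps_1,\dots,\eps_r\in\{+1,-1\}$ and a total order on the slots, called \emph{priority}, with the following property. If $i$ is the slot of highest priority in which $A$ and $B$ differ, then $A\prec B$ if and only if $\eps_ia_i<\eps_ib_i$.
\end{lem}

\begin{proof}
Call $A$ and $B$ \emph{close} if there are disjoint intervals $J_1<\dots<J_r$ with $a_i,b_i\in J_i$. By invariance, the comparison of two close sets depends only on the signs of the differences $a_i-b_i$. Define $\eps_i$ so that a small move of $a_i$ in the direction $\eps_i$ makes $A$ larger, and call such a move \emph{raising} slot $i$.

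Let $A^{(i)}$ be obtained from $A$ by raising slot $i$. Give $i$ priority over $k$ when $A^{(i)}\succ A^{(k)}$. This is a total order on the slots and does not depend on any choices. Passing from $A^{(k)}$ to $A^{(i)}$ raises slot $i$ and lowers slot $k$. It follows that, among close sets, raising slot $i$ while moving at most one slot of lower priority in either direction always gives a larger set.

Now let $i$ be as in the statement, with $\eps_ia_i<\eps_ib_i$. Regard $A$ and $B$ as points of $\QQ^r$. The segment joining them consists of increasing tuples, and we subdivide it so finely that consecutive points are close. To pass from one point to the next, move the slots of lower priority one at a time, raising slot $i$ by part of the required amount each time. Every step gives a larger set, so $A\prec B$.
\end{proof}

We call the slot of highest priority the \emph{leading slot}. For cycles we also need to compare sets of different sizes.

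\begin{defn}\label{d:separated}
Two sizes $r\ne r'$ are \emph{separated} by $\prec$ if every set of one of these sizes is smaller than every set of the other.
\end{defn}

\begin{lem}\label{l:mixed}
Let $\prec$ be an invariant order on $\cV_{r,\QQ}\cup\cV_{r',\QQ}$ that does not separate the positive sizes $r$ and $r'$. Then the leading slots $j$ and $j'$ for the two sizes have the same sign $\eps$. Moreover, if $|A|=r$, $|B|=r'$, and $a_j\ne b_{j'}$, then $A\prec B$ if and only if $\eps a_j<\eps b_{j'}$.
\end{lem}

\begin{proof}
Let $\eps$ be the sign of slot $j$ for sets of size $r$. By hypothesis and invariance, each $B$ of size $r'$ has sets of size $r$ both below and above it. By Lemma \ref{l:slots}, there is therefore a real number $\theta(B)$ such that $A\prec B$ when $\eps a_j<\eps\theta(B)$, and $A\succ B$ when $\eps a_j>\eps\theta(B)$.

If $\theta(B)\notin B$, then some interval around $\theta(B)$ misses $B$. This interval contains a set of size $r$ on each side of $\theta(B)$, and by invariance the two sets compare with $B$ in the same way, a contradiction. So $\theta(B)=b_i$ for some $i$, and invariance shows that $i$ does not depend on $B$.

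If $B$ and $C$ have size $r'$ and $\eps b_i<\eps c_i$, choose $A$ with $a_j$ strictly between $b_i$ and $c_i$. Then $B\prec A\prec C$. Hence $i=j'$, and this slot has sign $\eps$.
\end{proof}

\section{Degree at least five}\label{s:five}

Throughout this section, $\prec$ is an invariant order on $\cV_{r,\QQ}$, with signs and priorities as in Lemma \ref{l:slots}. We describe two obstructions to confluence. With Section \ref{s:cycles} in mind, we keep track of how much the factors of our sinks differ.

\begin{defn}\label{d:narrow}
A monomial is \emph{narrow} if the symmetric difference of any two of its factors has at most six elements. A \emph{narrow obstruction} is a pair of distinct narrow sinks in the same fiber.
\end{defn}

The first obstruction is the familiar configuration of two disjoint triangles.

\begin{lem}\label{l:triangles}
If $\eps_i=-1$ and $\eps_{i+1}=+1$ for some $i$, then there is a narrow obstruction.
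\end{lem}

\begin{proof}
Fix $i-1$ points to the left of an open interval and $r-i-1$ points to its right. We work in the face whose free points are those of the interval, so that each set is named by its entries in slots $i$ and $i+1$.

For $p<q<u<v$, the signs give $pq\prec pu\prec pv$ and $uv\prec qv\prec pv$. Hence $\{pq,uv\}$ is the standard one among the three splittings. Two sets with a free point in common have only one splitting. Naming six free points $1,\dots,6$ in increasing order, we conclude that
\[
Y_{12}Y_{13}Y_{23}Y_{45}Y_{46}Y_{56}\qquad\text{and}\qquad Y_{12}^2Y_{34}^2Y_{56}^2
\]
are both sinks. They are narrow and lie in the same fiber.
\end{proof}

The second obstruction generalizes Example \ref{e:obvious}.

\begin{lem}\label{l:equal}
Suppose $\eps_1\ge\dots\ge\eps_r$. If $\eps_i=\eps_{i+1}$ and the leading slot $j$ is neither $i$ nor $i+1$, then there is a narrow obstruction.
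\end{lem}

\begin{proof}
The reflection $x\mapsto -x$ of $\QQ$ reverses the slots and negates the signs. It preserves the hypotheses, so we may assume $j<i$.

Choose disjoint open intervals $J<I$. Fix $j-1$ points to the left of $J$, $i-j-1$ points between $J$ and $I$, and $r-i-1$ points to the right of $I$. We name each set by its three free points. Choose $h,\ell\in J$ with $\eps_jh>\eps_j\ell$. Choose four points of $I$ and name them $1,2,3,4$, from left to right if $\eps_i=-1$ and from right to left if $\eps_i=+1$.

Consider sets with one free point in $J$ and two in $I$. Those containing $h$ are larger than those containing $\ell$, since $j$ is the leading slot. Since $\eps_i=\eps_{i+1}$, replacing a point of $I$ by one with a larger name makes the set smaller. We claim that
\[
Y_{h14}Y_{h23}Y_{\ell13}\qquad\text{and}\qquad Y_{h13}Y_{h34}Y_{\ell12}
\]
are both sinks. They are narrow and lie in the same fiber, so this will prove the lemma.

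The pair $\{h13,h34\}$ has only one splitting. The pair $\{h14,h23\}$ is standard, because each of its other splittings contains $h12$ or $h13$, and these are larger than both $h14$ and $h23$. It remains to treat
\[
\{h14,\ell13\},\qquad\{h23,\ell13\},\qquad\{h13,\ell12\},\qquad\{h34,\ell12\}.
\]
In each of these pairs, the set $H$ containing $h$ has the largest names available to it. So no splitting that separates $h$ from $\ell$ is smaller. Any other splitting consists of a set $h\ell x$, with $x\in I$, and a set $K$ whose free points all lie in $I$. We show that one of these two is larger than $H$.

If $\eps_j=+1$, then the entry in slot $j$ of $K$ lies to the right of $J$, so $K\succ H$.

If $\eps_j=-1$, then every slot from $j$ onward has sign $-1$. In particular $h<\ell$, and the names $1,2,3,4$ increase from left to right. In the first three pairs $x$ is the point of $I$ common to both sets, and in the fourth pair $H$ contains the point $4$. So $x$ is at most the last point of $H\cap I$. Thus $h\ell x$ agrees with $H$ in slots $1,\dots,j$ and is weakly to the left of $H$ in every later slot. By Lemma \ref{l:slots}, $h\ell x\succ H$.
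\end{proof}

\begin{prop}\label{p:five}
If $r\ge5$, then every invariant order on $\cV_{r,\QQ}$ has a narrow obstruction.
\end{prop}

\begin{proof}
By Lemma \ref{l:triangles}, we may assume $\eps_1\ge\dots\ge\eps_r$. Then $\eps_i=\eps_{i+1}$ for at least $r-2\ge3$ values of $i$. The leading slot belongs to at most two of the pairs $\{i,i+1\}$, so Lemma \ref{l:equal} applies.
\end{proof}

This count also explains Definition \ref{d:order}. When $r=4$, the signs $(+1,+1,+1,-1)$ have just two equal adjacent pairs, and slot $2$ belongs to both.

We can now answer Question \ref{q:veronese}.

\begin{thm}\label{t:veronese}
If $\min(d,n-d)\le4$, then $T(\cV_{d,n})$ has a lexicographic quadratic Gr\"obner basis. There is a constant $c$ such that it has none whenever $\min(d,n-d)\ge5$ and $\max(d,n-d)\ge c$.

In particular, $T(\cV_{d,n})$ has a lexicographic quadratic Gr\"obner basis for every $n$ if and only if $d\le4$.
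\end{thm}

\begin{proof}
Taking complements identifies $T(\cV_{d,n})$ with $T(\cV_{n-d,n})$, so assume $d\le n-d$. The first statement is Theorem \ref{t:four}.

By Proposition \ref{p:five} and Lemma \ref{l:limit}, there is an $N$ such that $\cV_{5,m}$ has no confluent order for $m\ge N$. If $d\ge5$, then $\cV_{5,n-d+5}$ is a face of $\cV_{d,n}$. By Lemma \ref{l:face} and Proposition \ref{p:sink}, we may take $c=N-5$.
\end{proof}

\section{Cut ideals of cycles}\label{s:cycles}

The family $\cV_{r,n}$ is not a face of $\cE_n$, because a pair of sets of size $r$ may split into sets of sizes $r-2$ and $r+2$. So Theorem \ref{t:veronese} does not apply directly. Instead, we use Proposition \ref{p:five} to show that a confluent order must interleave the different sizes. This will force it to have the following form on some face.

\begin{defn}\label{d:hierarchical}
Regard the subsets of $[m]$ of a given parity as binary words of length $m$. An order on them is \emph{hierarchical} if, for each word $w$ of length less than $m$, one of the two bits is declared \emph{cheap} after $w$ and the other \emph{dear}, and of two words, the smaller is the one with the cheap bit at the first position where they differ.
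\end{defn}

\begin{lem}\label{l:hierarchical}
No hierarchical order on the words of length seven and given parity is confluent.
\end{lem}

\begin{proof}
We begin with a test for standardness. Suppose $U\succ V$, and suppose $U$ has the cheap bit at every position where $U$ and $V$ differ, except possibly the first and the last. Then $\{U,V\}$ is standard. Indeed, any other splitting has a member $U'$ that agrees with $U$ at the first of these positions. By parity, $U'$ differs from $U$ in at least two of the remaining ones. So the first difference between $U'$ and $U$ occurs where $U$ is cheap, and $U'\succ U$.

Now build three words $A,B,C$ one position at a time, as follows. The terms cheap and dear always refer to the prefix of the word in question.
\[
\begin{array}{c|c|c|c}
\text{position} & A & B & C\\ \hline
1&\text{dear}&\text{cheap}&\text{cheap}\\
2&\text{cheap}&\text{dear}&\text{cheap}\\
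3&\text{cheap}&\text{cheap}&\text{opposite to }B\\
4&\text{cheap}&\text{see below}&\text{equal to }B\\
5&\text{dear}&\text{cheap}&\text{opposite to }B\\
6&\text{dear}&\text{see below}&\text{opposite to }B
\end{array}
\]
Choose the fourth bit of $B$ so that $A$ and $B$ differ in an odd number of the first four positions. Choose its sixth bit so that $A$ and $B$ differ in exactly one position $\beta\in\{5,6\}$. Then $A$ and $C$ differ in the other position $\gamma\in\{5,6\}$, and agree at $\beta$. The words $B$ and $C$ differ exactly at positions $2,3,5,6$. All three words thus have the same parity, and we append a common seventh bit to make it the required one.

We have $A\succ B\succ C$, and the test above shows that all three pairs are standard. So $Y_AY_BY_C$ is a sink.

Obtain $A'$ from $A$ by changing the bits at positions $5$ and $6$. Obtain $B'$ from $B$ by changing those at $3$ and $\beta$, and $C'$ from $C$ by changing those at $3$ and $\gamma$. At each affected position we have changed two opposite bits, so $Y_{A'}Y_{B'}Y_{C'}$ lies in the same fiber. We have $A'\prec A$ because $A$ is dear at position $5$, and $B',C'\prec A$ because $A$ is dear at position $1$. Hence $Y_AY_BY_C$ is not the smallest monomial of its fiber, and the fiber has a second sink.
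\end{proof}

\begin{notation}\label{n:pq}
Suppose $\prec$ is an invariant confluent order on $\cE_\QQ$. For $p,q\ge0$, fix $p$ points to the left and $q$ points to the right of an open interval, and identify that interval with $\QQ$. The resulting face consists of the finite subsets of $\QQ$ whose size has the parity of $p+q$. We write $\prec_{p,q}$ for its order. This order is invariant and confluent, and it does not depend on the choices. Whenever we discuss $\prec_{p,q}$, sizes are understood to have the parity of $p+q$.
\end{notation}

\begin{lem}\label{l:notseparated}
If $r\ge5$, then $\prec_{p,q}$ does not separate the sizes $r$ and $r+2$.
\end{lem}

\begin{proof}
Suppose it does. Let $s\in\{r,r+2\}$ be the size whose sets are smaller. By Proposition \ref{p:five}, the restriction of $\prec_{p,q}$ to sets of size $s$ has a narrow obstruction.

Consider two factors of one of its monomials. They differ in at most six elements, so every splitting of this pair into sets of unequal sizes has sizes $s-2$ and $s+2$. One of these is the other member of $\{r,r+2\}$, so the splitting contains a set larger than both factors. The pair therefore remains standard when all sizes are allowed. Both monomials remain sinks, which contradicts confluence.
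\end{proof}

\begin{defn}\label{d:left}
The pair $(p,q)$ is \emph{left} if there are an index $j\le5$ and a sign $\eps$ such that $A\prec_{p,q}B$ whenever $|A|,|B|\ge10$ and $\eps a_j<\eps b_j$. It is \emph{right} if the same holds with slots counted from the right.
\end{defn}

\begin{lem}\label{l:leftright}
Every pair $(p,q)$ is left or right.
\end{lem}

\begin{proof}
For $r\ge5$, let $j(r)$ be the leading slot of $\prec_{p,q}$ on sets of size $r$. By Lemmas \ref{l:notseparated} and \ref{l:mixed}, these slots all have the same sign $\eps$, and sets of consecutive sizes are compared by their leading entries whenever those entries differ. Inserting sets of intermediate sizes with intermediate leading entries, we see that the same is true of any two sets of size at least five.

We claim that
\begin{equation}\label{eq:left}
r-j(r)\ge5\quad\Longrightarrow\quad j(r+2)=j(r).
\end{equation}
Put $j=j(r)$, and consider sets $A$ of size $r$ and $B$ of size $r+2$ that begin with the same $j$ points. If $j(r+2)\ne j$, then $b_{j(r+2)}-a_j$ is nonzero, and its sign is independent of $A$ and $B$. So $\prec_{p+j,q}$ separates the sizes $r-j$ and $r-j+2$, contrary to Lemma \ref{l:notseparated}. This proves \eqref{eq:left}. Arguing from the right in the same way gives
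\begin{equation}\label{eq:right}
j(r)-1\ge5\quad\Longrightarrow\quad j(r+2)=j(r)+2.
\end{equation}

When $r\ge10$, at least one of the two hypotheses holds, and the conclusions show that both cannot. Moreover, whichever holds for $r$ also holds for $r+2$. Thus either $j(r)$ is constant and at most $5$ for all $r\ge10$, or $r+1-j(r)$ is.
\end{proof}

Combining these lemmas, we answer Question \ref{q:cycle}.

\begin{thm}\label{t:cycle}
For all sufficiently large $n$, the cut ideal of the $n$-cycle has no lexicographic quadratic Gr\"obner basis.
\end{thm}

\begin{proof}
Otherwise, Proposition \ref{p:sink} and Lemma \ref{l:limit} give an invariant confluent order $\prec$ on $\cE_\QQ$.

We may assume that for each $p$ there is a $q(p)$ such that $(p,q(p))$ is left. Indeed, if this fails for some $p$, then $(p,q)$ is right for every $q$ by Lemma \ref{l:leftright}, and we replace $\prec$ by its reflection. Let $j(p)\le5$ and $\eps(p)$ be the index and sign that Definition \ref{d:left} attaches to $(p,q(p))$, and put $Q=\max\{q(p):p\le36\}$.

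Choose free points $y_1<\dots<y_7$. Fix five points between each two consecutive free points, and $Q+10$ points to the right of $y_7$. The resulting face consists of the words of length seven with a given parity. We show that its order is hierarchical.

Let $A,B\in\cE_\QQ$ correspond to two members of this face. Suppose the first point at which they differ is $y_i$, with $y_i\in A$. Let $p\le36$ be the number of their common elements to the left of $y_i$. The two sets share their first $p$ elements and their last $q(p)$ elements, and each has at least ten elements in between. If $f_1<\dots<f_5$ are the five fixed points following $y_i$, then these middle parts begin with
\[
y_i,f_1,f_2,f_3,f_4\qquad\text{and}\qquad f_1,f_2,f_3,f_4,f_5,
\]
respectively. The entry in slot $j(p)$ of the first is less than that of the second. Hence $A\prec B$ if and only if $\eps(p)=+1$.

This condition depends only on the common prefix of the two words, so the order on the face is hierarchical. It is also confluent by Lemma \ref{l:face}, which contradicts Lemma \ref{l:hierarchical}.
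\end{proof}

\section{Concluding Remarks}\label{s:conclusion}

Reverse lexicographic orders are much easier to rule out. We make no claim of novelty for the next statement, but it follows quickly from Section \ref{s:invariant}.

\begin{prop}\label{p:revlex}
If $d\ge3$ and $n$ is sufficiently large, then $T(\cV_{d,n})$ has no reverse lexicographic quadratic Gr\"obner basis.
\end{prop}

\begin{proof}
In the reverse lexicographic order, the standard splitting of a pair is the one containing the smallest set. Proposition \ref{p:sink} and Lemmas \ref{l:face} and \ref{l:limit} hold for this notion with the same proofs. So it suffices to find two sinks in one fiber for an invariant order on $\cV_{d,\QQ}$.

Since $d\ge3$, there is an $i$ with $(\eps_i,\eps_{i+1})\ne(+1,-1)$. Work in the face used for Lemma \ref{l:triangles}. By Lemma \ref{l:slots}, the smallest of the six sets formed from $p<q<u<v$ is $pq$ or $uv$. Thus $\{pq,uv\}$ is standard, and the two monomials in the proof of Lemma \ref{l:triangles} are again sinks.
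\end{proof}

\begin{cor}\label{c:hibi}
Fix $d\ge5$. For all sufficiently large $n$, each of the ideals $T(\cV_{d,n})$ and $T(\cE_n)$ has a quadratic Gr\"obner basis, but has none that is lexicographic or reverse lexicographic.
\end{cor}

\begin{proof}
Quadratic Gr\"obner bases exist by \cite[Theorem 14.2]{S96} and \cite{O26}. Lexicographic ones are excluded by Theorems \ref{t:veronese} and \ref{t:cycle}. Reverse lexicographic ones are excluded by Proposition \ref{p:revlex} and by Sakamoto's result \cite[Section 1]{Sak} that the cut ideal of a graph with an induced cycle of length at least five has no reverse lexicographic quadratic Gr\"obner basis.
\end{proof}

The bases of a minor of a matroid form a face of its family of bases. So Lemma \ref{l:face} also rules out lexicographic quadratic Gr\"obner bases for every matroid with a sufficiently large uniform minor of rank five.

Two problems are left open by our methods.

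\begin{question}
What is the smallest $n$ for which $T(\cV_{5,n})$ has no lexicographic quadratic Gr\"obner basis? What is the length of the shortest cycle whose cut ideal has none?
\end{question}

\begin{question}
Fix $b\ge2$, and consider the ring generated by the monomials of degree $d$ in $n$ variables with all exponents at most $b$. For which $d$ does its toric ideal have a lexicographic quadratic Gr\"obner basis for every $n$?
\end{question}

\end{document}
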